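\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\HH}{{\mathbf H}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\cc}{cc}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\RO}{RO}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dimtot}{dimtot}

\newtheorem*{theo}{Theorem}
\newtheorem{Th}{Theorem}
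\newtheorem{pr}{Proposition}[section]
\newtheorem{lm}[pr]{Lemma}
\newtheorem{cor}[pr]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[pr]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stiefel--Whitney classes and characteristic cycles]{Stiefel--Whitney classes of $\ell$-adic cohomology and characteristic cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective variety over a field of odd characteristic $p$, and let $\cG$ be an orthogonally self-dual $\ell$-adic complex on $X$, where $\ell\neq 2,p$. We prove a twist formula for the second Stiefel--Whitney class of the Galois representation on the cohomology of $\cG$. It is the degree two counterpart of the Kato--Saito formula for the determinant, and it allows arbitrary wild ramification. Over a local function field it computes root numbers with no hypothesis on the reduction.
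\end{abstract}

\maketitle

\section{Introduction}

\subsection{Twist formulas}
Throughout, $K$ is an infinite perfect field\footnote{An imperfect field may be replaced by its perfect closure, which has the same Galois group. For a finite field the group $H^2(K,\bZ/2)$ studied below is zero.} of characteristic $p>2$, the prime $\ell$ is different from $2$ and $p$, and $\Lambda=\overline{\bQ}_\ell$. A constructible complex $\cG\in D^b_c(X,\Lambda)$ on a smooth projective $K$-scheme $X$ defines a virtual representation of the absolute Galois group $G_K$:
\[
\HH(X,\cG):=\sum_i(-1)^i\,[H^i(X_{\overline K},\cG)].
\]
Beilinson \cite{Be16} and Saito \cite{Sa17} attach to $\cG$ a characteristic cycle on $T^*X$. Its intersection with the zero section is the \emph{characteristic class} $\cc(\cG)\in\CH_0(X)$. For example, $\cc(\Lambda)$ is the top Chern class of the tangent bundle. An \'etale cohomology class $\alpha$ on $X$ can be evaluated on zero-cycles:
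\[
\Big\langle \alpha,\sum_x n_x[x]\Big\rangle:=\sum_x n_x\Cor_{\kappa(x)/K}(\alpha|_x).
\]

Let $E$ be a virtual local system of rank zero on $X$. The first two invariants of $\HH(X,\cG\otimes E)$ are given by
\begin{equation}\label{eq:classical}
\rk \HH(X,\cG\otimes E)=0,\qquad \det\HH(X,\cG\otimes E)=\langle\det E,\cc(\cG)\rangle .
\end{equation}
The first equality is due to Deligne \cite{Il}. The second was conjectured by Kato and Saito \cite{KS}, following the tame case \cite{Sa93}, and was proved over finite fields by Umezaki, Yang and Zhao \cite{UYZ}; see \cite{Gu} for more general fields. Thus the effect of a twist on the determinant is read off from finitely many stalks of $E$.

In other sheaf theories such formulas are the first two terms of a statement in $K$-theory. This holds for local systems on smooth fibre bundles \cite{DWW}, for constructible sheaves on real analytic manifolds \cite{Be07}, and for $D$-modules \cite{AP}. It is natural to ask what lies beyond the determinant for \'etale sheaves in characteristic $p$.

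\subsection{Stiefel--Whitney classes}
An orthogonal representation $V$ of a profinite group $G$ has classes $\sw_1(V)=\det V\in H^1(G,\bZ/2)$ and $\sw_2(V)\in H^2(G,\bZ/2)$. The second one is the obstruction to lifting $V$ to the Pin group. For $G=G_K$ it lies in the Brauer group of $K$, and over a local field it determines the root number \cite{De}.

We call $\cG$ \emph{orthogonal} if it carries a perfect symmetric pairing with values in the dualizing complex of $X$. Examples are $\Lambda(n/2)[n]$ when $n=\dim X$ is even, the suitably twisted intersection complex of an even-dimensional subvariety, and the direct images of these under morphisms of smooth projective schemes. If $\cG$ is orthogonal and $F$ is an orthogonal local system, then $\HH(X,\cG\otimes F)$ is a virtual orthogonal representation by Verdier duality. Two questions arise.
\begin{enumerate}
\item Is the dependence of $\sw_2\HH(X,\cG\otimes F)$ on $F$ governed by finitely many stalks, as in \eqref{eq:classical}?
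\item Over a local field, can the resulting root number be computed without a model of $X$ over the ring of integers?
\end{enumerate}

\subsection{Main results}
We prove the following formula (Theorem \ref{main-thm}).

\begin{theo}
Let $\cG$ be an orthogonal complex on a smooth projective $K$-scheme $X$. Let $F$ be a virtual orthogonal local system on $X$ of rank zero and trivial determinant. Then
\begin{equation}\label{eq:intro-main}
\sw_2\HH(X,\cG\otimes F)=\langle \sw_2(F),\cc(\cG)\rangle\quad\text{in } H^2(K,\bZ/2).
\end{equation}
\end{theo}

The complex $\cG$ may be wildly ramified, and $F$ may have infinite monodromy. If $F$ is an orthogonal local system of rank $r$, the theorem applies to $F-\det F-(r-1)$. Writing $\sw=1+\sw_1+\sw_2$ and discarding terms of degree $>2$, we get
\[
\sw\HH(X,\cG\otimes F)=\sw\HH(X,\cG)^{r-1}\cdot\sw\HH(X,\cG\otimes\det F)\cdot\big(1+\langle\sw_2(F),\cc(\cG)\rangle\big).
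\]
Over $\bF_q((u))$, formula \eqref{eq:intro-main} becomes a product formula for root numbers (Corollary \ref{cor:root}):
\[
\varepsilon\big(\HH(X,\cG\otimes F)\big)=\prod_x\varepsilon(F_x)^{n_x},\qquad \cc(\cG)=\sum_x n_x[x].
\]

The closest earlier results, besides \eqref{eq:classical}, are the following.

Firstly, for $\dim X=0$ and $\cG=\Lambda$, formula \eqref{eq:intro-main} is Deligne's formula for $\sw_2$ of an induced representation \cite{De}. Kahn \cite{Ka} and Fulton--MacPherson \cite{FM} extended it to all degrees. We use Deligne's formula, and also his reduction to dihedral representations.

Secondly, Saito \cite{Sa13} studied $\sw_2$ of cohomology with constant coefficients. He formulated a comparison with the Hasse--Witt class of de Rham cohomology and proved it in several cases; see also \cite{CM}. Our theorem concerns the change of coefficients. It does not use that comparison and makes no assertion about the constant sheaf itself.

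Lastly, Laumon \cite{La} computed the determinant of cohomology on a curve by stationary phase for the Fourier transform. His method is the basis of our proof. We combine it with an induction by pencils, as in \cite{UYZ}. We have not found \eqref{eq:intro-main} in the literature when $\dim X>0$.

\subsection{Overview of the proof}
Laumon's method twists a sheaf by the Artin--Schreier sheaf $\cL_\psi(\lambda g)$ of a function $g$. As $\lambda$ moves from $0$ to $\infty$, the cohomology concentrates at the critical points of $g$. This deformation destroys the orthogonal structure, since duality exchanges $\lambda$ and $-\lambda$.

The difficulty disappears when $F$ has rank two. Then $F$ is induced from a rank one sheaf on an \'etale double cover $X'\to X$, and the pairing involves the covering involution. We choose $g$ on $X'$ to be \emph{anti-invariant}. The two sign changes cancel, so the cohomology stays orthogonal for every $\lambda$. Comparing $\lambda=0$ with $\lambda=\infty$ gives a local formula for $\sw_2$ (Proposition \ref{pr:local}).

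The zero-cycle in this formula is not $\cc(\cG)$, because the zeros and the poles of $g$ descend to divisors on $X$ that need not be linearly equivalent. In \S\ref{sec:main} we show that the resulting error is zero. For monodromy $(\bZ/2)^2$ we compute it from each of the three double covers, and find that the three equal answers add up to zero. A transfer identity in the cohomology of dihedral groups then settles rank two with finite monodromy. The general case follows by induction theorems and by reduction modulo $\ell$, which is used as in \cite{Il}.

\subsection{Further directions}
The proof needs Artin--Schreier sheaves and gives nothing in characteristic zero. It uses $\ell\neq2$ to pass to finite monodromy. We do not treat classes of degree greater than two, or the full $K$-theoretic statement.

\subsection{Notations}
Representations are continuous, finite-dimensional, and defined over a finite extension of $\bQ_\ell$. We write $R(G)$ for their Grothendieck group and $\RO(G)\subset R(G)$ for the subgroup generated by orthogonal representations. The subgroup $\RO(G)^\natural$ consists of the elements of rank zero and trivial determinant. For an orthogonal $F$ of rank two we put
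\[
F^\natural:=F-\det F-1\in\RO(G)^\natural .
\]
The same notation applies to local systems, on each connected component. We omit pullbacks of sheaves when no confusion can arise. We fix an isomorphism $\Lambda\simeq\bC$ and a nontrivial character $\psi\colon\bF_p\to\Lambda^\times$. For $z\in\CH_*(X)$, the symbol $\langle\alpha,z\rangle$ refers to the zero-dimensional component of $z$.

\section{Preliminaries}

\subsection{Orthogonal representations}
The class $\sw_2$ is the pullback of the central extension of the orthogonal group by $\bZ/2$ defined by the Clifford algebra. It is normalized to vanish in rank one. We use two facts from \cite[\S1]{Sa13}. The truncated class $1+\sw_1+\sw_2$ is multiplicative in orthogonal sums. The class $\sw_2(W\oplus W^\vee)$ is the obstruction to extracting a square root of $\det W$. The definition also makes sense over $\overline{\bF}_\ell$.

Denote by $d$ the semisimplified reduction modulo $\ell$. Part (2) of the next lemma goes back to \cite{Qu}.

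\begin{lm}\label{lm:reduction}
Let $G$ be a profinite group.
\begin{enumerate}
\item The classes $\sw_1(V)$, $\sw_2(V)$ are well defined for $V\in\RO(G)$ and depend only on $d(V)$.
\item For every $V\in\RO(G)$ there are a finite quotient $\Gamma$ of $G$ and $V'\in\RO(\Gamma)$ with $d(V')=d(V)$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) By multiplicativity it suffices to show that the classes of an actual orthogonal representation $V$ depend only on $d(V)$. Let $\varpi$ be a uniformizer of a field of definition. A maximal $G$-stable lattice $M$ with $M\subset M^\vee$ satisfies $\varpi M^\vee\subset M$. After adjoining $\sqrt\varpi$, the lattice $M+\sqrt\varpi M^\vee$ is self-dual. Its reduction $\overline V$ is orthogonal. It has the same classes as $V$, since the Pin cover is finite \'etale over $\bZ_\ell$.

Choose a maximal flag of $G$-stable isotropic subspaces of $\overline V$. The group $G$ maps to the points of the stabilizer of this flag over a finite field. The projection to the Levi factor has an $\ell$-group as kernel, so it is an isomorphism on cohomology with coefficients in $\bZ/2$. Hence $\overline V$ has the same classes as its associated graded, which is semisimple and orthogonal. Over $\overline{\bF}_\ell$, isomorphic semisimple orthogonal representations are isometric, as one sees on multiplicity spaces.

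(2) The argument above also shows that $d$ takes symplectic representations to symplectic ones. Let $d(V)$ factor through the finite group $\Gamma$. Its Brauer lift \cite[\S18.4]{Se77} is a self-dual element of $R(\Gamma)$. So it has the form $A+S$, where $A\in\RO(\Gamma)$ and $S$ is a sum of irreducible symplectic representations. Now $d(S)=d(V)-d(A)$ is both symplectic and virtually orthogonal. Thus each self-dual simple constituent has even multiplicity, and $d(S)=U+U^\vee$ for some $U$. Choose a virtual lift $\widetilde U$ of $U$ and take $V'=A+\widetilde U+\widetilde U^\vee$.
\end{proof}

In particular $\sw_2$ is additive on $\RO(G)^\natural$, and $\sw_2(F^\natural)=\sw_2(F)$. For an open subgroup $H\subset G$, induction maps $\RO(H)^\natural$ to $\RO(G)^\natural$, and
\begin{equation}\label{eq:induction}
\sw_2(\Ind_H^GV)=\Cor_H^G\sw_2(V),\qquad V\in\RO(H)^\natural .
\end{equation}
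For finite groups this is Deligne's formula \cite{De}; see also \cite{FM}. The general case follows from Lemma \ref{lm:reduction}, because induction commutes with $d$.

The next lemma is a form of the induction theorems of Serre \cite{Se71} and Deligne \cite{De}. We include a proof of the version we need.

\begin{lm}\label{lm:generation}
For a finite group $G$, the group $\RO(G)^\natural$ is generated by the elements $\Ind_H^GF^\natural$, where $F$ is an orthogonal representation of rank two of a subgroup $H$.
\end{lm}

\begin{proof}
Let $J$ be the subgroup generated by these elements. We identify $\RO(G)$ with the real representation ring and argue by induction on $|G|$. By Solomon's theorem \cite[Theorem 8.10]{Is}, we have $1=\sum n_H\Ind_H^G1$ with quasi-elementary, hence supersolvable, subgroups $H$. Thus $V=\sum n_H\Ind_H^G\Res_HV$ for every $V$, and we may assume that $G$ is supersolvable.

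Let $J'$ be generated by $J$ and the real representations of rank one. For $\chi,\chi'$ of rank one we have $\chi+\chi'-\chi\chi'-1\in J$. Hence $J'\cap\RO(G)^\natural=J$, and it suffices to show that $J'=\RO(G)$. By induction, $J'$ contains the real representations of all proper quotients of $G$.

Let $V$ be a faithful irreducible real representation of rank at least two. By \cite{BS}, $G$ normalizes a maximal torus of $O(V)$. So $V=\Ind_H^GF$ with $\rk F\leq2$. Choose a normal subgroup $A\subset G$ of prime order, odd unless $G$ is a $2$-group. We have $V^A=0$, which forces $A\subset H$ and $F^A=0$. If $|A|$ is odd, then $\rk F=2$. If $G$ is a $2$-group, we can arrange $\rk F=2$ by enlarging $H$, and $A$ acts by $-1$. In both cases $\det F$ is trivial on $A$. Therefore $V$ is congruent modulo $J$ to $\Ind_H^G(1+\det F)$, which is a representation of $G/A$.
\end{proof}

\begin{lm}\label{lm:twist}
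Let $N=N_+\oplus N_-$ and $F=F_+\oplus F_-$ be orthogonal representations of $G$ of ranks $2\mu$ and $2$, decomposed into isotropic subspaces. Assume that every element of $G$ either preserves all four subspaces or exchanges both pairs. Put
\[
N*F:=(N_+\otimes F_+)\oplus(N_-\otimes F_-)\subset N\otimes F .
\]
Then $N*F$ is orthogonal, $N*F-N$ lies in $\RO(G)^\natural$, and $\sw_2(N*F-N)=\mu\sw_2(F)$.
\end{lm}

\begin{proof}
All three representations come from the algebraic group $\mathbf G=(GL_\mu\times GL_1)\rtimes\bZ/2$. A central extension of $\mathbf G$ by $\bZ/2$ splits if its class in $H^2(B\mathbf G(\bC),\bZ/2)$ is zero. So it suffices to compare the topological Stiefel--Whitney classes of the corresponding real bundles on the classifying space of $(U_\mu\times U_1)\rtimes\bZ/2$, where $\bZ/2$ acts by complex conjugation.

The flag variety is simply connected. Hence restriction to $(U_1^\mu\times U_1)\rtimes\bZ/2$ is injective on cohomology in degrees $\leq2$. There $N$ is a sum of $\mu$ plane bundles with the same orientation character $\sigma$ as $F$. Let $e_1,\dots,e_\mu$ and $e$ be the twisted Euler classes of these bundles and of $F$. The summands of $N*F$ have Euler classes $e_i+e$. The total classes of $N$ and $N*F$ are therefore $\prod(1+\sigma+e_i)$ and $\prod(1+\sigma+e_i+e)$. Their ratio is $1+\mu e$ in degrees $\leq 2$.
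\end{proof}

\subsection{Characteristic cycles}\label{sec:CC}
Let $X$ be smooth and projective of pure dimension $n$, and let $\cG\in D^b_c(X,\Lambda)$. Given a closed conical subset $C\subset T^*X$, a morphism $\pi\colon Y\to X$ from a smooth scheme is \emph{$C$-transversal} if it kills no nonzero covector in $C$. We call a smooth divisor \emph{$C$-general} if its inclusion is $C$-transversal and no component of $C$ lies over it.

By \cite{Be16} and \cite[\S\S5, 7, 8]{Sa17}, there are a closed conical subset $C\subset T^*X$ of pure dimension $n$, containing the zero section, and an $n$-cycle $\CC(\cG)$ supported on $C$, with the following properties.\footnote{These results are stated for finite coefficients. One takes for $C$ the union of the zero section and the singular support of the reduction of an integral model of $\cG$. Then (S1) and (S3) follow by Nakayama's lemma. The cycle $\CC(\cG)$ is that of the reduction, and the total dimension is compatible with reduction; cf.\ \cite{UYZ}.}
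\begin{enumerate}
\item[(S1)] Let $Y$ be smooth, with maps $\pi\colon Y\to X$ and $g\colon Y\to\bP^1$. Suppose that at every point of $Y$ the equation $\pi^*\xi=g^*\zeta$, with $\xi\in C$ and $\zeta\in T^*\bP^1$, forces $\xi=0$ and $\zeta=0$. Then $g$ is locally acyclic relative to $\pi^*\cG$.
\item[(S2)] The cycle $\CC$ commutes with \'etale pullback. If $y$ is an isolated point of the locus where $dg$ lies in $C$, the vanishing cycles satisfy $-\dimtot\phi_y(\cG,g)=(\CC(\cG),dg)_y$.
\item[(S3)] If $\pi$ is $C$-transversal, the map $\pi^*R\mathcal Hom(\cG,\Lambda)\to R\mathcal Hom(\pi^*\cG,\Lambda)$ is an isomorphism.
\item[(S4)] If $D$ is $C$-general, then $-\CC(\cG|_D)$ is the direct image of $\CC(\cG)|_D$ under $T^*X|_D\to T^*D$. The image of $C|_D$ serves as the set $C$ for $\cG|_D$.
\end{enumerate}

For a conical cycle $A$ in a vector bundle $\mathcal E$ on $X$, let $s(A)\in\CH_*(X)$ be its Segre class. If $\dim A=\rk\mathcal E$, the intersection of $A$ with any section of $\mathcal E$ is the zero-dimensional part of $c(\mathcal E)\cap s(A)$ \cite[\S4.1]{Fu}. Suppose that a map of bundles $\mathcal E\to\mathcal E'$ kills no nonzero vector in the support of $A$. It then induces a finite map on projective completions of the cones, compatible with $\cO(1)$. So the direct image of $A$ has the same Segre class as $A$. Put
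\[
c_*(\cG):=c(\Omega^1_X)\cap s(\CC(\cG))\in\CH_*(X),\qquad t(M):=\frac{-c_1(M)}{1-c_1(M)}
\]
for a line bundle $M$. The class $c_*(\cG)$ commutes with \'etale pullback, and its zero-dimensional component is $\cc(\cG)$.

\begin{lm}\label{lm:section}
Let $M$ be very ample. A general $D\in|M|$ is $C$-general, and the image of $c_*(\cG|_D)$ in $\CH_*(X)$ is $t(M)c_*(\cG)$.
\end{lm}

\begin{proof}
A general $D$ is smooth and contains the base of no component of $C$. The projectivization of $C$ has dimension at most $n-1$. For a point $(x,[\xi])$ of it, the sections of $M$ that vanish at $x$ with derivative proportional to $\xi$ have codimension $n$. So a general $D$ is $C$-transversal. By (S4), $s(\CC(\cG|_D))=-s(\CC(\cG))|_D$. It remains to use $c(\Omega^1_D)=c(\Omega^1_X)/(1-c_1(M))$.
\end{proof}

Suppose that $\cG$ is orthogonal. By (S3), for $D$ as in the lemma we have a perfect symmetric pairing
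\begin{equation}\label{eq:divisor-pairing}
\RG(D_{\overline K},\cG)\otimes\RG(D_{\overline K},\cG)\to\Lambda(1)[2].
\end{equation}
If $B$ is the intersection of two general very ample divisors, then
\[
\cG_B:=\cG|_B(-1)[-2]
\]
is an orthogonal complex on $B$, and $c_*(\cG_B)=c_*(\cG|_B)$.

Finally, for $\alpha\in H^i(X,\bZ/2)$ and a zero-cycle $z$ we have $\langle\alpha,z\rangle=\tr_X(\alpha\cup\cl(z))$. Here $\tr_X\colon H^{2n+i}(X,\bZ/2)\to H^i(K,\bZ/2)$ is the trace map.

\subsection{Stationary phase}\label{sec:Fourier}
Let $W\in D^b_c(\bP^1_K,\Lambda)$ have lisse cohomology sheaves near $\infty$, and let $s$ be the coordinate on $\bA^1$. Denote by $\widehat W$ its unshifted Fourier transform. This is a complex on the $\lambda$-line with stalks $\RG_c(\bA^1,W\otimes\cL_\psi(\lambda s))$. For a finite extension $\kappa$ of $K$, put $\kappa_0=\kappa((\lambda))$ and $\kappa_\infty=\kappa((1/\lambda))$. We need the results of \cite[\S\S2.3--2.5]{La} only in Grothendieck groups.
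\begin{enumerate}
\item[(L1)] The cohomology sheaves of $\widehat W$ are lisse on $\bG_m$.
\item[(L2)] The class of $\widehat W$ in $R(G_{K_0})$ is inflated from $\HH(\bP^1,W)-[W_\infty]-[W_\infty(-1)]\in R(G_K)$.
\item[(L3)] The class of $\widehat W$ in $R(G_{K_\infty})$ is
\[
-\sum_{z\in\bA^1}\Ind_{\kappa(z)_\infty/K_\infty}\big(\cL_\psi(z\lambda)\otimes\mathfrak F(\phi_z(W))\big).
\]
Here $z$ runs over closed points, $\phi_z(W)$ is the class of the vanishing cycles, and $\mathfrak F$ is the local Fourier transform from $0$ to $\infty$. The functor $\mathfrak F$ is exact and commutes with unramified twists. The representation $\mathfrak F(V)$ has rank $\dimtot V$ and slopes $<1$.
\end{enumerate}

\section{Anti-invariant pencils}\label{sec:pencil}

\subsection{Choice of the pencil}
Let $X$, $\cG$ and $C$ be as in \S\ref{sec:CC}; we allow $n=0$. Let $\nu\colon X'\to X$ be an \'etale double cover, possibly split, with involution $\iota$. Write $\nu_*\cO_{X'}=\cO_X\oplus\tau$, so that $\tau^{2}=\cO_X$. Let $L$ be a sufficiently high \emph{even} power of an ample line bundle. Then $L$ and $L\otimes\tau$ are very ample, and their sections realize arbitrary $1$-jets at any two distinct geometric points.

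For $a\in H^0(X,L\otimes\tau)$ and $b\in H^0(X,L)$, put
\[
D_0=\{a=0\},\qquad D_\infty=\{b=0\},\qquad B=D_0\cap D_\infty .
\]
The quotient $g=a/b$ is a rational function on $X'$ with $g\circ\iota=-g$. Both $g^2$ and $d\log g$ descend to $X$. Let $\Sigma\subset X\setminus(D_0\cup D_\infty)$ be the locus where $d\log g$ lies in $C$, and put $\Sigma'=\nu^{-1}(\Sigma)$. Let $\pi\colon\widetilde X\to X$ be the blow-up of $B$, and put $\widetilde X'=\widetilde X\times_XX'$. Then $g$ becomes a morphism $\widetilde X'\to\bP^1$.

\begin{lm}\label{lm:pencil}
For a general pair $(a,b)$ the following hold.
\begin{enumerate}
\item The divisors $D_0$ and $D_\infty$ are $C$-general, and $B\subset D_\infty$ is general for the image of $C|_{D_\infty}$.
\item The set $\Sigma$ is finite, and $g$ is injective on $\Sigma'(\overline K)$.
\item The map $\pi$ is $C$-transversal, and $g\colon\widetilde X'\to\bP^1$ is locally acyclic relative to $\cG$ outside $\Sigma'$.
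\end{enumerate}
\end{lm}

\begin{proof}
Part (1) follows from the proof of Lemma \ref{lm:section}, applied on $X$ and on $D_\infty$.

For (2), work where $a$ and $b$ do not vanish. By the assumption on jets, the map $(x,a,b)\mapsto d\log g(x)\in T^*X$ is smooth. The preimage of $C$ has codimension $n$, so its fibre over a general $(a,b)$ is finite. For $x\neq x'$, the map
\[
(x,x',a,b)\mapsto\big(d\log g(x),\ d\log g(x'),\ g^2(x)/g^2(x')\big)\in T^*X\times T^*X\times\bG_m
\]
is smooth as well, since $p\neq2$. The preimage of $C\times C\times\{1\}$ has codimension $2n+1$, so its general fibre is empty. Hence $g^2$ is injective on $\Sigma(\overline K)$. Since $g(\iota y)=-g(y)\neq g(y)$ on $\Sigma'(\overline K)$, this proves (2).

For (3), a covector killed by $\pi$ at a point over $B$ is conormal to $B$. If it lies in $C$, it is zero by (1). Now consider a point of $\widetilde X'$ over $D_0\cup D_\infty$, and suppose that $\pi^*\xi=g^*\zeta$ there with $\xi\in C$. The map $g$ is smooth at this point, and $\xi$ vanishes on the tangent space of the fibre of $g$. So $\xi$ is conormal to $B$, $D_0$ or $D_\infty$. Thus $\xi=0$ and then $\zeta=0$. At the remaining points outside $\Sigma'$ the same conclusion holds by the definition of $\Sigma$. We conclude by (S1).
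\end{proof}

Since $K$ is infinite, we can fix such a pair over $K$.

\subsection{The cycle of critical points}
For $x\in\Sigma$ put $m_x=(\CC(\cG),d\log g)_x$. As $\CC(\cG)$ is conical, (S2) gives
\begin{equation}\label{eq:Milnor}
m_x=-\dimtot\phi_y(\cG,g)\qquad\text{for }y\in\nu^{-1}(x).
\end{equation}
Put $t_0=t(L\otimes\tau)$ and $t_\infty=t(L)$.

\begin{pr}\label{pr:cycle}
The class of $\sum_{x\in\Sigma}m_x[x]$ in $\CH_0(X)$ is the zero-dimensional component of $(1-t_0)(1-t_\infty)c_*(\cG)$.
\end{pr}

\begin{proof}
Let $\mathcal E=\Omega^1_X(\log(D_0+D_\infty))$. At a point of $D_0\cup D_\infty$, the kernel of $\Omega^1_X\to\mathcal E$ is the conormal space of $D_0$, $D_\infty$ or $B$. It contains no nonzero vector of $C$. So the direct image $A$ of $\CC(\cG)$ in $\mathcal E$ has the same Segre class as $\CC(\cG)$.

The section $d\log g$ of $\mathcal E$ has a nonzero residue at every point of $D_0\cup D_\infty$. It therefore meets $A$ only over $\Sigma$, with multiplicities $m_x$. Hence $\sum m_x[x]$ is the zero-dimensional part of $c(\mathcal E)\cap s(A)$. Finally, $c(\mathcal E)=c(\Omega^1_X)(1-t_0)(1-t_\infty)$ by the residue sequence.
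\end{proof}

\section{Construction of the orthogonal deformation}

\subsection{The two limits}
Keep the notation of \S\ref{sec:pencil}. For a local system $E$ on $X'$, let $W_E$ be the direct image of $\cG\otimes E$ under $g\colon\widetilde X'\to\bP^1$. By Lemma \ref{lm:pencil}, it is lisse outside the finite set $g(\Sigma')\subset\bG_m$. By (L1) we obtain a class
\[
V_E:=[\widehat W_E]\in R(\pi_1(\bG_{m,K})),
\]
which is additive in $E$.

\begin{pr}\label{pr:limits}
\leavevmode
\begin{enumerate}
\item Put $Y_E=\HH(D_\infty,\cG\otimes\nu_*E)$. The restriction of $V_E$ to $G_{K_0}$ is inflated from
\[
\HH(X,\cG\otimes\nu_*E)+\HH(B,\cG\otimes\nu_*E)(-1)-Y_E-Y_E(-1).
\]
\item For $y\in\Sigma'$ there is a virtual representation $\Phi_y$ of $G_{\kappa(y)_\infty}$, independent of $E$, of rank $m_{\nu(y)}$ and with slopes $<1$, such that
\[
V_E|_{G_{K_\infty}}=\sum_{y\in\Sigma'}\Ind_{\kappa(y)_\infty/K_\infty}\big(\cL_\psi(g(y)\lambda)\otimes\Phi_y\otimes E_y\big).
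\]
\end{enumerate}
\end{pr}

\begin{proof}
The fibre of $g$ over $\infty$ is $\nu^{-1}(D_\infty)$. So (1) follows from (L2) and the blow-up formula. By Lemma \ref{lm:pencil}(2), a point $y\in\Sigma'$ is the only point of $\Sigma'$ over $z=g(y)$, and $\kappa(y)=\kappa(z)$. Thus $\phi_z(W_E)=\phi_y(\cG,g)\otimes E_y$. Part (2) follows from (L3) and \eqref{eq:Milnor}, with $\Phi_y=-\mathfrak F(\phi_y(\cG,g))$.
\end{proof}

We first recover the known formulas \eqref{eq:classical} in the generality required here.

\begin{cor}\label{cor:det}
The equalities \eqref{eq:classical} hold for every $\cG$ and every virtual local system $E$ of rank zero on $X$.
\end{cor}

\begin{proof}
Take $X'=X\sqcup X$, so that $t_0=t_\infty$. Place $E$ on one copy and $0$ on the other. By Proposition \ref{pr:limits}(2), $V_E$ has rank zero, and its determinant on $G_{K_\infty}$ is inflated from $\langle\det E,\sum m_x[x]\rangle$. By part (1), $\det V_E$ is also unramified at $0$. So it extends to $\bP^1$ and comes from $G_K$. Therefore the class displayed in part (1) has rank zero and determinant $\langle\det E,(1-t_\infty)^2c_*(\cG)\rangle$.

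We now use induction on $n$ and Lemma \ref{lm:section}. The terms coming from $B$ and $D_\infty$ have rank zero, so Tate twists do not change their determinants. Together they contribute $\langle\det E,(t_\infty^2-2t_\infty)c_*(\cG)\rangle$. Removing them gives the claim.
\end{proof}

\subsection{Local systems of rank two}
Assume now that $\cG$ is orthogonal. Let $F$ be an orthogonal local system of rank two. Take for $X'$ the double cover parametrizing the isotropic lines in $F$, and let $\theta$ be the tautological line. Then $F=\nu_*\theta$ and $1+\det F=\nu_*\Lambda$. So $F^\natural=\nu_*(\theta-\Lambda)$.

\begin{lm}\label{lm:orthogonal}
The classes $V_\theta$ and $V_\Lambda$ lie in $\RO(\pi_1(\bG_{m,K}))$.
\end{lm}

\begin{proof}
Let $E$ be $\theta$ or $\Lambda$. It has a perfect pairing $E\otimes\iota^*E\to\Lambda$ that is symmetric with respect to $\iota$. Let $U\subset\widetilde X$ be the image of $g^{-1}(\bA^1)$, and extend scalars to $K(\lambda)$. Since $g\circ\iota=-g$, the involution $\iota$ lifts to the involution $v\mapsto-v$ of the cover $v^p-v=\lambda g$. So $\cL_\psi(\lambda g)$ has a pairing of the same kind. Hence
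\[
F_\lambda:=\nu_*\big(E\otimes\cL_\psi(\lambda g)\big)
\]
is an orthogonal local system on $U_{K(\lambda)}$. The complex $\pi^*\cG$ is orthogonal by (S3).

The geometric generic stalk of $\widehat W_E$ is $\RG_c(U_{\overline{K(\lambda)}},\cG\otimes F_\lambda)$. Its natural map to cohomology without supports is an isomorphism. Indeed, both can be computed on $\bA^1$ with coefficients in $W_E\otimes\cL_\psi(\lambda s)$, whose cohomology sheaves are totally wild at $\infty$. So the cup product is a perfect symmetric Galois-invariant pairing on this stalk. Its $H^0$ is orthogonal, and its other cohomology groups come in dual pairs $H^i$, $H^{-i}$.
\end{proof}

\begin{pr}\label{pr:local}
We have
\[
\sw_2\HH(X,\cG\otimes F^\natural)+\sw_2\HH(B,\cG_B\otimes F^\natural)=\Big\langle\sw_2(F),\sum_{x\in\Sigma}m_x[x]\Big\rangle .
\]
\end{pr}

\begin{proof}
Consider the image $w$ of $\sw_2(V_\theta-V_\Lambda)$ in
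\[
H^2(\bG_{m,K},\bZ/2)=H^2(K,\bZ/2)\oplus H^1(K,\bZ/2)\cup(\lambda).
\]
This group maps isomorphically to both $H^2(K_0,\bZ/2)$ and $H^2(K_\infty,\bZ/2)$. It suffices to show that $w|_{K_0}$ is inflated from the left-hand side and $w|_{K_\infty}$ from the right-hand side.

At $0$, put $Y=\HH(D_\infty,\cG\otimes F^\natural)$. By \eqref{eq:divisor-pairing}, $Y(-1)=Y^\vee$. By Corollary \ref{cor:det}, the class $Y$ and the two classes on the left-hand side have rank zero and trivial determinant. In particular $\sw_2(Y+Y^\vee)=0$. The claim at $0$ now follows from Proposition \ref{pr:limits}(1).

At $\infty$, put $G=G_{K_\infty}$. Let $I^1\subset G$ be the ramification subgroup with upper index $1$. For $z\in\overline K$, let $\psi_z$ be the character of $I^1$ defined by $\cL_\psi(z\lambda)$. The map $z\mapsto\psi_z$ is an injective $G$-equivariant homomorphism. For a representation $M$ of $G$, write $M_z$ for its $\psi_z$-isotypic part. This is an exact functor, because $I^1$ is a pro-$p$ group. For $x\in\Sigma$, define
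\[
T_{x,E}(M):=\bigoplus_{y\in\nu^{-1}(x)(\overline K)}M_{g(y)}\otimes E_y ,
\]
with its natural action of $G$. The group $I^1$ acts trivially on each $\Phi_y$, and $g$ is injective on $\Sigma'(\overline K)$. So Proposition \ref{pr:limits}(2) says that
\begin{equation}\label{eq:at-infinity}
V_E|_G=\sum_{x\in\Sigma}T_{x,E}(V_\Lambda|_G),\qquad \rk\,(V_\Lambda|_G)_{g(y)}=m_{\nu(y)} .
\end{equation}

Let $M$ be an orthogonal representation of $G$, and choose $y\in\nu^{-1}(x)(\overline K)$. Since $g(y)\neq0$, the subspaces $M_{g(y)}$ and $M_{-g(y)}$ are isotropic and dual to each other. Their sum $N$ is an orthogonal representation of $G_x=G_{\kappa(x)_\infty}$. This group permutes the two summands in the same way as it permutes the lines $\theta_y$ and $\theta_{\iota y}$ of $F_x$. Moreover,
\[
T_{x,\Lambda}(M)=\Ind_{G_x}^GN,\qquad T_{x,\theta}(M)=\Ind_{G_x}^G(N*F_x).
\]
By Lemma \ref{lm:twist} and \eqref{eq:induction}, their difference lies in $\RO(G)^\natural$, and its class $\sw_2$ is inflated from $\rk(M_{g(y)})\cdot\Cor_{\kappa(x)/K}\sw_2(F_x)$. This assertion is additive in $M$. By Lemma \ref{lm:orthogonal} it applies to $M=V_\Lambda|_G$. Summing over $x$ and using \eqref{eq:at-infinity} proves the claim at $\infty$.
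\end{proof}

\section{The twist formula}\label{sec:main}

\subsection{The main result}

\begin{Th}\label{main-thm}
Let $X$ be a smooth projective scheme over an infinite perfect field $K$ of characteristic $p>2$, and let $\ell\neq2,p$. Let $\cG\in D^b_c(X,\overline{\bQ}_\ell)$ be orthogonal, and let $F$ be a virtual orthogonal local system of rank zero and trivial determinant. Then $\HH(X,\cG\otimes F)$ lies in $\RO(G_K)^\natural$, and
\[
\sw_2\HH(X,\cG\otimes F)=\langle\sw_2(F),\cc(\cG)\rangle .
\]
\end{Th}

The first assertion follows from Verdier duality and Corollary \ref{cor:det}. Consequently, the difference
\[
\delta(X,\cG,F):=\sw_2\HH(X,\cG\otimes F)-\langle\sw_2(F),\cc(\cG)\rangle
\]
is additive in $F$. We prove that it vanishes by induction on $n=\dim X$, starting from the empty scheme. The induction step has four parts.

\textit{Step 1:} we express $\delta(X,\cG,F^\natural)$, for $F$ of rank two, as an intersection number.

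\textit{Step 2:} we show that it vanishes when $F$ is a sum of two quadratic characters.

\textit{Step 3:} we deduce that it vanishes when $F$ has rank two and finite monodromy.

\textit{Step 4:} we pass to arbitrary $F$.

\subsection{Proof of the main theorem}
Assume the theorem in dimensions less than $n$. In Steps 1--3, $X$ is any smooth projective scheme of pure dimension at most $n$, and $\cG$ is any orthogonal complex on it.

From now on cycles are taken modulo $2$. Then $t(M)=c_1(M)/(1+c_1(M))$ depends only on $M$ modulo squares. So every operator $t(M)$ is realized by a very ample line bundle. For $\alpha\in H^1(X,\bZ/2)$, let $\Lambda_\alpha$ be the corresponding local system of rank one, let $\tau_\alpha$ be the corresponding $2$-torsion line bundle, and put $t_\alpha=t(\tau_\alpha)$.

\subsubsection{Step 1}
Let $F$ be orthogonal of rank two, with determinant $\sigma$. We claim that
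\begin{equation}\label{eq:step1}
\delta(X,\cG,F^\natural)=\langle\sw_2(F),\,t_\sigma c_*(\cG)\rangle .
\end{equation}
Choose a pencil as in \S\ref{sec:pencil}. Since $L$ is a square, $t_\infty=0$ and $t_0=t_\sigma$. The induction hypothesis and Lemma \ref{lm:section} give
\[
\sw_2\HH(B,\cG_B\otimes F^\natural)=\langle\sw_2(F),t_0t_\infty c_*(\cG)\rangle=0.
\]
By Propositions \ref{pr:cycle} and \ref{pr:local}, we then have $\sw_2\HH(X,\cG\otimes F^\natural)=\langle\sw_2(F),(1+t_\sigma)c_*(\cG)\rangle$. This is \eqref{eq:step1}.

\subsubsection{Step 2}
We first record a consequence of self-duality in degree one.

\begin{lm}\label{lm:symplectic}
For $\beta\in H^1(X,\bZ/2)$ and any line bundle $M$, we have $\langle\beta^2,t(M)c_*(\cG)\rangle=0$.
\end{lm}

\begin{proof}
Over a field, $\beta^2=(-1)\cup\beta$. So it suffices to show that $\langle\beta,t(M)c_*(\cG)\rangle=0$. We may assume that $M$ is very ample. Let $D\in|M|$ be general. The pairing \eqref{eq:divisor-pairing} is alternating on $H^{-1}$, and it pairs $H^i$ with $H^{-2-i}$. Hence $\HH(D,\cG)$ has even rank $2r$ and determinant $\Lambda(r)$. The same holds for $\cG\otimes\Lambda_\beta$, with the same $r$. So $\HH(D,\cG\otimes(\Lambda_\beta-1))$ has trivial determinant. By Corollary \ref{cor:det} and Lemma \ref{lm:section}, this determinant is $\langle\beta,t(M)c_*(\cG)\rangle$.
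\end{proof}

\begin{pr}\label{pr:Klein}
For all $\alpha,\beta\in H^1(X,\bZ/2)$ and $k\geq0$, we have
\[
\langle\alpha\beta,\ t_\alpha(t_\alpha t_\beta)^kc_*(\cG)\rangle=0 .
\]
\end{pr}

\begin{proof}
Put $\gamma=\alpha+\beta$ and $P=(\Lambda_\alpha-1)(\Lambda_\beta-1)$. We have
\begin{align*}
(\Lambda_\alpha\oplus\Lambda_\beta)^\natural&=-P,\\
(\Lambda_\beta\oplus\Lambda_\gamma)^\natural&=P+(\Lambda_\beta\oplus\Lambda_\beta)^\natural,\\
(\Lambda_\alpha\oplus\Lambda_\gamma)^\natural&=P+(\Lambda_\alpha\oplus\Lambda_\alpha)^\natural .
\end{align*}
The last terms in the second and third lines come from local systems with trivial determinant. So $\delta$ vanishes on them by \eqref{eq:step1}. Apply \eqref{eq:step1} to the three left-hand sides. Their classes $\sw_2$ are $\alpha\beta$, $\alpha\beta+\beta^2$ and $\alpha\beta+\alpha^2$. By Lemma \ref{lm:symplectic} we obtain
\begin{equation}\label{eq:three}
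\delta(X,\cG,P)=\langle\alpha\beta,t_\gamma c_*(\cG)\rangle=\langle\alpha\beta,t_\alpha c_*(\cG)\rangle=\langle\alpha\beta,t_\beta c_*(\cG)\rangle .
\end{equation}

We have $c_1(\tau_\alpha)+c_1(\tau_\beta)+c_1(\tau_\gamma)=0$ and $c_1(\tau_\alpha)=t_\alpha/(1+t_\alpha)$. Clearing denominators modulo $2$ gives
\begin{equation}\label{eq:group-law}
t_\alpha+t_\beta+t_\gamma=t_\alpha t_\beta t_\gamma .
\end{equation}
Let $Z$ be the intersection of general very ample divisors in the classes of $\tau_\alpha$ and $\tau_\beta$ modulo squares. By Lemma \ref{lm:section}, $c_*(\cG_Z)$ maps to $t_\alpha t_\beta c_*(\cG)$. Adding the three expressions in \eqref{eq:three}, we get
\[
3\,\delta(X,\cG,P)=\langle\alpha\beta,t_\gamma t_\alpha t_\beta c_*(\cG)\rangle=\langle\alpha\beta,t_\gamma c_*(\cG_Z)\rangle=\delta(Z,\cG_Z,P).
\]
The last equality is \eqref{eq:three} for $Z$. The right-hand side is zero by the induction hypothesis. So all terms of \eqref{eq:three} vanish, which is the case $k=0$.

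For general $k$, apply the case $k=0$ to the intersection of $k$ general subschemes of the same type as $Z$.
\end{proof}

\subsubsection{Step 3}
Let $F$ have rank two and finite monodromy. We show that the right-hand side of \eqref{eq:step1} is zero. We may assume that $X$ is connected. Pullback to a finite \'etale cover multiplies this expression by the degree. So we may pass to the cover defined by a Sylow $2$-subgroup of the monodromy group. Then $F$ is associated with a torsor under a dihedral $2$-group $\Delta\subset O_2$ of order at least $8$; the torsor need not be connected.

The group $\Delta$ has two conjugacy classes of subgroups isomorphic to $(\bZ/2)^2$. Let $Q_1,Q_2$ be representatives, and let $X_i\to X$ be the corresponding covers. On $Q_i$ the standard representation is the sum of two characters $\alpha_i,\beta_i$. The group $N_\Delta(Q_i)/Q_i$ has order two and exchanges them. Restriction to $Q_1$ and $Q_2$ is jointly injective on $H^*(\Delta,\bZ/2)$ \cite[\S4]{Qu}.

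For a finite group $\Gamma$, let $A(\Gamma)$ be the completion by degree of $H^*(\Gamma,\bZ/2)[\rho]$, where $\rho$ is a variable of degree one. For $\alpha\in H^1(\Gamma,\bZ/2)$ put
\[
h_\alpha=\alpha^2+\rho\alpha,\qquad T_\alpha=h_\alpha/(1+h_\alpha).
\]
Since $h_\alpha$ is additive in $\alpha$, the elements $T_\alpha$ satisfy \eqref{eq:group-law}. Define
\[
u_i:=\frac{\alpha_i\beta_i\,T_{\alpha_i}}{1+T_{\alpha_i}T_{\beta_i}}=\sum_{k\geq0}\alpha_i\beta_i\,T_{\alpha_i}(T_{\alpha_i}T_{\beta_i})^k\in A(Q_i).
\]

\begin{lm}\label{lm:transfer}
In $A(\Delta)$ we have $\sw_2(F)\,T_\sigma=\Cor_{Q_1}^\Delta u_1+\Cor_{Q_2}^\Delta u_2$.
\end{lm}

\begin{proof}
It suffices to compare the restrictions to $Q_i$. Corestriction to $Q_i$ from a proper subgroup is zero modulo $2$. So the double coset formula shows that the right-hand side restricts to the sum of $u_i$ and its conjugate under the normalizer. By \eqref{eq:group-law}, this sum is
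\[
\alpha_i\beta_i\,\frac{T_{\alpha_i}+T_{\beta_i}}{1+T_{\alpha_i}T_{\beta_i}}=\alpha_i\beta_i\,T_{\alpha_i+\beta_i},
\]
which is the restriction of the left-hand side.
\end{proof}

The torsor and the assignment $\rho\mapsto(-1)$ map $A(\Delta)$ to $\prod_dH^d(X,\bZ/2)$. The element $h_\alpha$ maps to the cycle class of $c_1(\tau_\alpha)$, because both are the Bockstein of $\alpha$ for the sequence $\mu_2\to\mu_4\to\mu_2$. For $u\in A(\Delta)$ put
\[
I_X(u):=\sum_j\tr_X\big(u^{(2j+2)}\cup\cl(c_j(\cG))\big)\in H^2(K,\bZ/2).
\]
Here $u^{(d)}$ is the component of degree $d$, and $c_j(\cG)$ is the component of $c_*(\cG)$ of dimension $j$. Define $I_{X_i}$ on $A(Q_i)$ in the same way. The class $c_*$ commutes with \'etale pullback, so the projection formula gives $I_X\circ\Cor_{Q_i}^\Delta=I_{X_i}$. By Lemma \ref{lm:transfer},
\[
\langle\sw_2(F),t_\sigma c_*(\cG)\rangle=I_X(\sw_2(F)T_\sigma)=\sum_{i=1}^2\sum_{k\geq0}\big\langle\alpha_i\beta_i,\ t_{\alpha_i}(t_{\alpha_i}t_{\beta_i})^kc_*(\cG|_{X_i})\big\rangle .
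\]
Every term vanishes by Proposition \ref{pr:Klein}. Hence $\delta(X,\cG,F^\natural)=0$.

\subsubsection{Step 4}
Let $X$ be connected of dimension $n$, and let $F\in\RO(\pi_1(X))^\natural$. Derived reduction modulo $\ell$ commutes with $\RG$. Hence $d(\HH(X,\cG\otimes F))$ depends only on $d(F)$. By Lemma \ref{lm:reduction}(1), so does $\delta(X,\cG,F)$. By Lemma \ref{lm:reduction}(2), we may therefore assume that $F$ comes from a finite quotient of $\pi_1(X)$. The replacement still has rank zero and trivial determinant, by part (1) of that lemma.

By Lemma \ref{lm:generation} and additivity, we may assume that $F=f_*F_1^\natural$. Here $f\colon Y\to X$ is finite \'etale, and $F_1$ is orthogonal of rank two with finite monodromy. We have $\HH(X,\cG\otimes F)=\HH(Y,f^*\cG\otimes F_1^\natural)$. By \eqref{eq:induction} and the projection formula,
\[
\langle\sw_2(F),\cc(\cG)\rangle=\langle\sw_2(F_1),\cc(f^*\cG)\rangle .
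\]
Thus $\delta(X,\cG,F)=\delta(Y,f^*\cG,F_1^\natural)$, which is zero by Step 3. This proves Theorem \ref{main-thm}. \qed

\subsection{Applications}

\begin{rem}[Conductors on curves]
Let $X$ be a curve and $j\colon U\to X$ a dense open subset. Let $\mathcal V$ be a local system on $U$ with a perfect alternating pairing into $\Lambda(1)$, such as the Tate module of an abelian scheme. Then $\cG=j_*\mathcal V[1]$ is orthogonal. Its characteristic class is $\rk(\mathcal V)\,c_1(\Omega^1_X)+\sum a_x(\mathcal V)[x]$, where $a_x$ is the Artin conductor. Since $\rk\mathcal V$ is even, Theorem \ref{main-thm} reads
\[
\sw_2\HH(X,j_*\mathcal V\otimes F)=\sum_{x\in X\setminus U}a_x(\mathcal V)\,\Cor_{\kappa(x)/K}\sw_2(F_x).
\]
Only the stalks of $F$ at the points of odd conductor contribute.
\end{rem}

Finally, let $k=\bF_q((u))$ with $q$ a power of $p$. For $V\in\RO(G_k)^\natural$, let $\varepsilon(V)$ be the Langlands--Deligne local constant at the central point of the \emph{semisimplification} of $V$. Since $V$ has rank zero and trivial determinant, it does not depend on the additive character or the Haar measure.

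\begin{cor}\label{cor:root}
Let $X$ be smooth and projective over $k$, and let $\cG$ and $F$ be as in Theorem \ref{main-thm}. Write $\cc(\cG)=\sum n_x[x]$ over the perfect closure of $k$, and identify its closed points with those of $X$. Then
\[
\varepsilon\big(\HH(X,\cG\otimes F)\big)=\prod_x\varepsilon(F_x)^{n_x}.
\]
\end{cor}

\begin{proof}
For a local field of odd characteristic, $H^2(-,\bZ/2)=\{\pm1\}$, and corestriction is the identity. By Theorem \ref{main-thm}, it suffices to show that $\varepsilon(V)=\sw_2(V)$ for all $V\in\RO(G_k)^\natural$. For virtual representations with finite image, this is the main theorem of \cite{De}.

An irreducible self-dual representation of $G_k$ has finite image. Indeed, inertia acts through a finite quotient by Grothendieck's monodromy theorem. So a power of Frobenius acts by a scalar, which is $\pm1$ by self-duality. Hence $V=V_1+W+W^\vee$, where $V_1\in\RO(G_k)^\natural$ has finite image and $W$ has rank zero. By the local functional equation, $\varepsilon(W+W^\vee)=(\det W)(-1)$. By local class field theory, this sign is $1$ exactly when $\det W$ has a square root. It therefore equals $\sw_2(W+W^\vee)$.
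\end{proof}

\end{document}
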